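\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cy}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tb}{\operatorname{tb}}

\begin{document}
\title[Flexibility of singular holomorphic Lagrangians]{Flexibility of singular holomorphic Lagrangians in a hyperk\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solomon and Verbitsky showed that compact holomorphic Lagrangian submanifolds of a hyperk\"ahler manifold are unobstructed in Floer theory. We show that singular holomorphic Lagrangians can instead be symplectically flexible. The complex open Whitney umbrella has a loose Legendrian link. An irreducible Lagrangian subvariety with one such singular point can be stably displaced from every compact Lagrangian, with arbitrarily small energy. This applies to the Grojnowski--Nakajima Lagrangians in Hilbert schemes for all non-rectangular partitions. It also produces Hamiltonian displaceable components of fibers of Lagrangian fibrations on compact irreducible hyperk\"ahler manifolds. In the other direction, immersed holomorphic Lagrangians in compact hyperk\"ahler manifolds are never stably displaceable. Together these results decide rigidity for Lagrangian surfaces with stable singularities.
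\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(M,I,J,K,g)$ be a hyperk\"ahler manifold of complex dimension $2n$, and let $\Omega=\omega_J+i\omega_K$ be its holomorphic symplectic form. Unless we say otherwise, complex notions refer to $I$ and real symplectic notions refer to $\omega=\Re\Omega$. We write $R_I$ for the circle of complex structures $\cos\theta\,J+\sin\theta\,K$.

\begin{df}
A \textbf{Lagrangian subvariety} of $M$ is a closed analytic subset of pure dimension $n$ on whose regular locus $\Omega$ vanishes.

A \textbf{Lagrangian set} in a real symplectic $2m$-manifold is a closed set $Z$ together with a closed subset $Z_s$, such that $Z^\circ=Z\setminus Z_s$ is a Lagrangian submanifold and $Z_s$ is a countable union of submanifolds of dimension less than $m$.
\end{df}

A Lagrangian subvariety is a Lagrangian set, with $Z_s$ its singular locus.

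Hamiltonian diffeomorphisms will always be generated by compactly supported Hamiltonians, and $\|\cdot\|$ denotes the Hofer norm. We identify $S^1$ with the zero section of $T^*S^1$.

\begin{df}
Let $Y\subset M$ be compact and $Z\subset M$ closed. We say $Y$ is \textbf{displaceable from} $Z$ if a Hamiltonian diffeomorphism maps $Y$ into $M\setminus Z$. It is \textbf{stably displaceable from} $Z$ if $Y\times S^1$ is displaceable from $Z\times S^1$ in $M\times T^*S^1$. When $Y=Z$ we say that $Z$ is displaceable, or stably displaceable.
\end{df}

Solomon and Verbitsky \cite{SV} proved that, for all but countably many $\Theta\in R_I$, holomorphic Lagrangian submanifolds bound no non-constant $\Theta$-holomorphic curves of finite energy. So the compact ones are unobstructed, their Floer cohomology is their ordinary cohomology, and they are not displaceable.

Many of the holomorphic Lagrangians that arise in practice are singular. Examples are components of fibers of Lagrangian fibrations, components of cores of quiver varieties, and supports of holonomic modules. They share the two features behind the smooth theory. They are special Lagrangian cycles \cite{HL}, and the argument that excludes holomorphic disks applies to them as well (Lemma~\ref{lm:periods}). Moreover, the proposed descriptions of stability in Fukaya categories require singular special Lagrangians to carry objects \cite{Jo}, \cite[Section 3.4]{HKKP}. It is therefore natural to ask whether singular holomorphic Lagrangians are rigid too. The answer is already negative for the following singularity.

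\begin{df}
Let $n\geq2$. The \textbf{open Whitney umbrella} $U_n\subset T^*\C^n$ is the closure of the conormal bundle of the smooth part of
\[
\{z^2=x^3\}\times\C^{n-2}\subset\C^n .
\]
A point $p$ of a Lagrangian subvariety $Z$ is an \textbf{umbrella point} if the germ $(M,\Omega,Z,p)$ is isomorphic to the germ of $U_n\subset T^*\C^n$ at the origin.
\end{df}

The umbrella is homeomorphic to $\C^n$ and smooth outside codimension two. It is the generic way in which a Lagrangian map of corank one fails to be an immersion. For $n=2$, the stable singularities of such maps are umbrellas and transverse double points \cite{Gi,Is}.

\subsection{Main results}

The first theorem uses only the form $\Omega$, and not the metric.

\begin{tm}\label{tm:main}
Let $Z$ be a Lagrangian subvariety of a holomorphic symplectic manifold $M$. Suppose every irreducible component of $Z$ contains an umbrella point of $Z$. Then every compact Lagrangian set $Y\subset M$ is stably displaceable from $Z$.

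The displacing diffeomorphism can be taken to have arbitrarily small Hofer norm, and support in any given neighborhood of $Z\times S^1$.
\end{tm}

Nothing is assumed about the other singularities of $Z$, or about how $Y$ meets $Z$. If $Z$ is compact, we may take $Y=Z$.

The hypothesis holds for some classical Lagrangians. Let $X$ be a holomorphic symplectic surface and $C\subset X$ a smooth compact connected curve. For a partition $\mu$ of $n$, let $Z_\mu\subset X^{[n]}$ be the closure of the set of subschemes with cycle $\sum\mu_jx_j$, where the $x_j\in C$ are distinct. These are the irreducible Lagrangian subvarieties used by Grojnowski and Nakajima to describe the homology of Hilbert schemes \cite{Gj}, \cite[Chapters 7 and 9]{Na}.

\begin{tm}\label{tm:hilb}\leavevmode
\begin{enumerate}
\item If $\mu$ has two unequal parts, then every compact Lagrangian set in $X^{[n]}$, including $Z_\mu$ itself, is stably displaceable from $Z_\mu$.
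\item Let $X$ be an elliptic K3 surface and $n\geq4$. Some fiber of the Lagrangian fibration $X^{[n]}\to\PP^n$ has an irreducible component that is displaceable in $X^{[n]}$, by diffeomorphisms of arbitrarily small Hofer norm.
\end{enumerate}
\end{tm}

No stabilization is involved in (b). For $X=T^*\PP^1$, the Hilbert scheme is a quiver variety and the $Z_\mu$ are the components of its core. Part (a) covers all of them except one for each divisor of $n$.

Self-intersections alone never cause flexibility, however degenerate they are.

\begin{tm}\label{tm:rigid}
Let $M$ be a compact hyperk\"ahler manifold, and let $f:L\to M$ be a holomorphic Lagrangian immersion of a non-empty compact complex manifold. Then $f(L)$ is not stably displaceable.
\end{tm}

\begin{cy}\label{cy:dich}
Let $Z$ be an irreducible Lagrangian surface in a compact hyperk\"ahler fourfold. Suppose its singularities are transverse double points and umbrellas. Then $Z$ is stably displaceable if and only if it has an umbrella point.
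\end{cy}

Theorem~\ref{tm:main} rests on the following local result. The terms are defined in Section~\ref{sec:link}.

\begin{tm}\label{tm:loose}
For every $n\geq2$, the umbrella $U_n$ is a loose cone. In particular, the link of $U_2$ is a loose Legendrian $3$-sphere in the standard contact $S^7$.
\end{tm}

\begin{rem}
We do not obtain a criterion for arbitrary singularities. In particular, we do not decide the singular $Z_\mu$ whose parts are all equal. We also do not know whether the stabilization in Theorem~\ref{tm:main} can be dropped whenever smooth topology allows it. The results here have no bearing on the formality question for smooth Lagrangians posed in \cite{SV}.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec:floer} discusses consequences for Floer theory. Section~\ref{sec:hilb} locates umbrellas in Hilbert schemes.

Section~\ref{sec:link} proves Theorem~\ref{tm:loose}. The umbrella is the graph of the differential of the two-valued function $\zeta x^{3/2}$. Over the real plane $\zeta=\bar x$ it cuts out a cone whose link is a stabilized Legendrian unknot. Stretching the remaining directions turns the zigzag of this knot into a loose chart.

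Section~\ref{sec:cones} shows that a loose cone can absorb intersection points. We drag an intersection point close to the vertex, where it becomes a linking of two Legendrians. After multiplying by a circle there is no formal obstruction to undoing the linking, and Murphy's $h$-principle applies. Section~\ref{sec:disks} contains the holomorphic curve arguments, and Section~\ref{sec:proofs} completes the proofs.

The flexible input is the theory of loose Legendrians due to Murphy \cite{Mu}. Eliashberg and Murphy \cite{EM} used it to remove double points from Lagrangians with a loose conical point. They do so by regular homotopy, whereas displacement requires an ambient isotopy. Our proof of looseness is a relative of the result of Casals and Zaslow that a Legendrian weave with a bridge is loose \cite[Proposition 4.24]{CZ}. Displacement with small energy is familiar for half-dimensional submanifolds that are not Lagrangian \cite{LS}. Theorem~\ref{tm:rigid} combines the period argument of \cite{SV} with Gromov's construction of disks \cite{Gr}, which Alexander \cite{Al} adapted to immersions.

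\section{Consequences for Floer theory}\label{sec:floer}

In this section $M$ is a compact hyperk\"ahler manifold, and $Z\subset M$ satisfies the hypothesis of Theorem~\ref{tm:main}.

\begin{cy}
There is a neighborhood of $Z$ in which every compact set is stably displaceable. This neighborhood contains no heavy set in the sense of \cite{EP}, and no compact immersed holomorphic Lagrangian. In particular, an irreducible fiber of a Lagrangian fibration on $M$ has no umbrella points.
\end{cy}

\begin{proof}
A diffeomorphism that displaces $Z\times S^1$ also displaces a neighborhood of it. Heavy sets are not stably displaceable \cite[Theorem 1.4]{EP}, and Theorem~\ref{tm:rigid} says the same of immersed holomorphic Lagrangians. Finally, every neighborhood of a fiber contains a smooth fiber.
\end{proof}

\begin{rem}
Consider any extension of Floer cohomology to pairs of compact Lagrangian sets, with any kind of brane data. Suppose it is Hamiltonian invariant, vanishes on disjoint pairs, and satisfies the K\"unneth formula for products with $S^1\subset T^*S^1$. By Theorem~\ref{tm:main}, it vanishes whenever one member of the pair is $Z$.

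So the computation of Floer cohomology for clean intersections in \cite{SV} does not extend to $Z$, even if the intersection is transverse and avoids the singular locus. Holomorphic disks are not responsible. By Lemma~\ref{lm:periods}, for generic $\Theta$ there is no non-constant disk whose boundary lifts smoothly to a resolution of $Z$.
\end{rem}

\begin{rem}
The phenomenon has a counterpart in sheaf theory. The characteristic cycle of the constant sheaf on a cuspidal curve contains the cotangent fiber at the cusp in addition to the umbrella. The fact that the umbrella is singular in codimension two is significant, since Kashiwara and Vilonen \cite{KV} proved an extension theorem for holonomic microdifferential systems across codimension three. We use no sheaf theory below.
\end{rem}

\section{Hilbert schemes of points}\label{sec:hilb}

We keep the notation of Theorem~\ref{tm:hilb}.

\begin{pr}\label{pr:hilb}
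If $\mu$ has two unequal parts, then $Z_\mu$ has an umbrella point.
\end{pr}

\begin{proof}
Suppose first that $\mu=(a,b)$ with $a\neq b$. Near a point of $C$, choose coordinates $(x,y)$ with $C=\{y=0\}$ and symplectic form $dy\wedge dx$. The subschemes near the one with ideal $(x^n,y)$ have ideals $(P(x),\,y-Q(x))$, where $P$ is monic of degree $n$ and $Q=\sum_{k=1}^nQ_kx^{k-1}$. Let $x_1,\dots,x_n$ be the roots of $P$, and put $t_k=\frac1k\sum_jx_j^k$. Then
\begin{equation}\label{eq:taut}
\sum_jQ(x_j)\,dx_j=\sum_kQ_k\,dt_k .
\end{equation}
Where the roots are distinct, the left side is a primitive of the symplectic form of $X^{[n]}$. So $(t,Q)$ identifies this part of $X^{[n]}$ symplectically with an open subset of $T^*\C^n$.

Let $\Delta\subset\C^n$ be the locus of polynomials $(x-x')^a(x-x'')^b$ with $x'\neq x''$. On $\Delta$ the covector \eqref{eq:taut} restricts to $aQ(x')\,dx'+bQ(x'')\,dx''$. It vanishes exactly when the subscheme is supported on $C$. Hence, in this chart, $Z_\mu$ is the closure of the conormal bundle of $\Delta$.

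Splitting off the center of mass writes $\overline\Delta$ as the product of a line and the curve $(x',x'')=(bs,-as)$ in $\{t_1=0\}$. On this curve $t_k=c_ks^k$, with
\[
c_2=\tfrac12ab(a+b)\neq0,\qquad c_3=\tfrac13ab(b^2-a^2)\neq0 .
\]
Each $s^k$ with $k\geq4$ is a monomial in $s^2$ and $s^3$. So, after a change of coordinates, $\overline\Delta$ is the product of a plane cusp, a line and a point. Its conormal variety is the product of $U_2$ with a linear Lagrangian, and is therefore isomorphic to $U_n$.

Now let $\mu$ have parts $a,b,\mu_1,\dots,\mu_l$ with $a\neq b$. Let $\xi_0$ be the umbrella point of $Z_{(a,b)}$ just found. For $j\geq1$, choose a smooth point $\xi_j$ of $Z_{(\mu_j)}$ that lies on no other $Z_\nu$. A general point has this property, so we may take the supports of $\xi_0,\dots,\xi_l$ to be disjoint.

Near the union of the $\xi_j$, the manifold $X^{[n]}$ is a symplectic product of Hilbert schemes. There $Z_\mu$ is a union of products $Z_{\nu^0}\times\dots\times Z_{\nu^l}$, one for each way of distributing the parts of $\mu$. By the choice of the $\xi_j$, only the product with $\nu^0=(a,b)$ and $\nu^j=(\mu_j)$ passes through our point. Its germ is the product of an umbrella with a smooth Lagrangian, which is again an umbrella.
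\end{proof}

\begin{rem}
Umbrellas also occur in irreducible hyperk\"ahler fourfolds. Take $X=E\times E'$, a product of elliptic curves, and $C=E\times\{0\}$. Use flat coordinates in the proof above, with $\mu=(2,1)$. The generalized Kummer fourfold is locally the factor $T^*\{t_1=0\}$ of $X^{[3]}$, and it meets $Z_{(2,1)}$ there in $U_2$.
\end{rem}

\section{The link of an umbrella}\label{sec:link}

We equip $\R^{2m}=T^*\R^m$ with the following symplectic form, Liouville field and Liouville form:
\[
\omega=dp\wedge dq,\qquad V=\tfrac25\,q\,\partial_q+\tfrac35\,p\,\partial_p,\qquad
\lambda=\iota_V\omega=p\,dq-\tfrac25\,d(p\cdot q).
\]
The unit sphere $S$ is transverse to $V$, so $\lambda|_S$ is a contact form. By Gray's theorem, applied while the weights are deformed to $\frac12$, it defines a standard contact structure.

A \textbf{cone} is a closed $V$-invariant set, and its \textbf{link} is its intersection with $S$. If a hypersurface is transverse to $V$ and meets each orbit at most once, the flow identifies it with an open subset of the contact manifold $S$.

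\subsection{Loose Legendrians}

Let $Q$ be a unit cube in $(\R^3,\,dz-y\,dx)$. Let $\ell\subset Q$ be a properly embedded Legendrian arc whose front is a single zigzag and which agrees with the $x$-axis near $\partial Q$. A \textbf{loose chart} for a Legendrian $\Lambda$ is an open set $U$ such that $(U,U\cap\Lambda)$ is contactomorphic to the interior of
\[
\bigl(Q\times\{|q|,|p|<\rho\},\ \ell\times\{|q|<\rho,\ p=0\}\bigr)\subset\R^3\times T^*\R^k
\]
for some $\rho>1$ and $k\geq1$. A connected Legendrian is \textbf{loose} if it has a loose chart \cite{Mu}. We need the $h$-principle in the following form.

\begin{tm}[Murphy; see {\cite[Proposition 2.1(ii)]{EM}}]\label{tm:murphy}
Let $j_0,j_1$ be loose Legendrian embeddings of a connected manifold into a contact manifold of dimension at least $5$. Suppose they agree outside a compact set and are joined by a compactly supported formal Legendrian isotopy. Then they are joined by a compactly supported Legendrian isotopy.
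\end{tm}

Here a formal Legendrian isotopy is a smooth isotopy $j_t$, together with a homotopy from $dj_t$ to a family of Legendrian monomorphisms. The homotopy runs through monomorphisms and is constant at $t=0,1$.

The next lemma is standard; compare \cite[Lemma 3.5]{MuS}.

\begin{lm}\label{lm:product}
Let $\alpha$ be a contact form on a manifold $P$, and let $\Lambda\subset P$ be Legendrian. Suppose either that $\dim P=3$ and $\Lambda$ is a stabilized knot, or that $\Lambda$ has a loose chart $U$. Then, for any manifold $N$ of positive dimension,
\[
\Lambda\times N\subset(P\times T^*N,\ \alpha+p\,dq)
\]
has a loose chart. In the first case the chart can be taken relatively compact. In the second it can be taken inside $U\times T^*N$.
\end{lm}

\begin{proof}
In the first case $(P,\Lambda)$ contains a copy of $(Q,\ell)$. On this copy, or on $U$, write $\alpha=h\alpha_0$, where $\alpha_0$ is the model form. Multiplying $p$ by $-1/h$ turns $\alpha+p\,dq$ into $h(\alpha_0-p\,dq)$ and preserves the zero section. Since $T^*N$ contains $T^*\R^{\dim N}$, it contains the set $\{|q|,|p|<\rho\}$ for every $\rho$.
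\end{proof}

\begin{df}
Let $m\geq3$. A \textbf{loose cone} is a cone $W\subset\R^{2m}$ with link $\Lambda$, together with a closed subset $\Sigma\subset\Lambda$, such that:
\begin{enumerate}
\item $\Sigma$ is a finite union of submanifolds of dimension at most $m-2$;
\item $\Lambda^\circ=\Lambda\setminus\Sigma$ is a connected Legendrian submanifold, loose in $S\setminus\Sigma$.
\end{enumerate}
We write $W^\circ$ for the union of the orbits of $V$ through $\Lambda^\circ$.
\end{df}

\subsection{A two-valued graph}

In cotangent coordinates $(x,z;\xi,\zeta)$, the conormal variety of the cusp is parametrized by $(s^2,-s^3;\frac32\zeta s,\zeta)$. Regard $\zeta$ as a position, with momentum $-z$. Then $U_n$ becomes the image of
\begin{equation}\label{eq:param}
(s,\zeta,w)\longmapsto\bigl(s^2,\ \zeta,\ w;\ \tfrac32\zeta s,\ s^3,\ 0\bigr),\qquad w\in\C^{n-2}.
\end{equation}
This is the closure of the graph of $d(\zeta x^{3/2})$ over $\{x\neq0\}$.

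Put $m=2n$, and identify $(T^*\C^n,\Re\Omega)$ with $T^*\R^m$. Then $U_n$ is the closure of the graph of $\pm df$, where
\[
f=\Re(\zeta x^{3/2}).
\]
As $f$ is homogeneous of degree $\frac52$, the set $U_n$ is a cone.

The map \eqref{eq:param} is proper and injective, and it is an immersion exactly where $(s,\zeta)\neq0$. So the regular part of $U_n$ is connected. The link $\Sigma$ of the singular part is a sphere of dimension $m-5$, and is empty if $n=2$. To prove Theorem~\ref{tm:loose}, it remains to find a loose chart.

Use the real linear coordinates
\[
q_0=x\in\R^2,\qquad q'=(\zeta-\bar x,\ w)\in\R^{m-2},
\]
with dual coordinates $p_0,p'$. This change of coordinates commutes with $V$. On the plane $q'=0$, writing $x=re^{i\vartheta}$, the function $f$ becomes
\[
f_0=\Re(\bar x\,x^{3/2})=r^{5/2}\cos(\vartheta/2).
\]
Let $W_0\subset T^*\R^2$ be the closure of the graph of $\pm df_0$, and let $\Lambda_0\subset S^3$ be its link.

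\begin{lm}\label{lm:knot}
The Legendrian knot $\Lambda_0$ is a stabilization.
\end{lm}

\begin{proof}
We work in the hypersurface $\{|q_0|=1\}=S^1\times\C$, which represents the complement in $S^3$ of the unknot $\{q_0=0\}$. Identify covectors with vectors and put $\vartheta=2\varphi$. The gradient of $f_0$ is
\[
P(\varphi)=e^{2i\varphi}\bigl(\tfrac52\cos\varphi-\tfrac i2\sin\varphi\bigr)=\tfrac32e^{i\varphi}+e^{3i\varphi}.
\]
So $\Lambda_0$ is the closed two-strand braid $\varphi\mapsto(e^{2i\varphi},P(\varphi))$, where $\varphi\in\R/2\pi\mathbb Z$.

Shrink the coefficient of $e^{3i\varphi}$ to zero. Throughout, $P(\varphi+\pi)=-P(\varphi)\neq0$, so this is an isotopy. It ends at the $(2,1)$ torus knot, which is unknotted.

The vector field $(0,q_0)$ satisfies $\lambda(0,q_0)=-\frac25$, so it is transverse to the contact planes. It pushes $\Lambda_0$ off to the braid $(e^{2i\varphi},P(\varphi)+\epsilon e^{2i\varphi})$. Up to sign, the linking number of the two braids is the sum of the winding numbers of the differences of their strands. These differences are
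\[
\epsilon e^{2i\varphi}\qquad\text{and}\qquad 2P(\varphi)+\epsilon e^{2i\varphi},
\]
with winding numbers $2$ and $1$. Thus $|\tb(\Lambda_0)|=3$.

By the theorem of Eliashberg and Fraser \cite{EF}, every Legendrian unknot in the standard $S^3$ either has $\tb=-1$ or is a stabilization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:loose}]
Consider the hypersurface
\[
H=\{|q_0|^2+|p_0|^2=1\}=S^3\times T^*\R^{m-2}.
\]
Its contact form is $\alpha+p'dq'-\frac25d(p'\cdot q')$, where $\alpha=\lambda|_{S^3}$. Applying the Reeb flow of $\alpha$ for time $-\frac25p'\cdot q'$ identifies this form with $\alpha+p'dq'$, and it fixes the set $\{p'=0\}$. By Lemmas~\ref{lm:knot} and~\ref{lm:product}, the Legendrian
\[
\Lambda_\infty=\Lambda_0\times\{p'=0\}\subset H
\]
has a relatively compact loose chart $U$.

The linear symplectomorphism $A_N(q_0,p_0,q',p')=(q_0,p_0,Nq',p'/N)$ commutes with $V$, so it induces a contactomorphism of $S$. It therefore suffices to find a loose chart for $A_N(U_n)\cap H$ for some $N$. The cone $A_N(U_n)$ is the closure of the graph of $\pm df_N$, where $f_N(q_0,q')=f(q_0,q'/N)$.

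Fix $R>0$. Since $|df|\leq c|q|^{3/2}$, every point of $A_N(U_n)$ with $|q'|\leq R$ satisfies
\[
|p_0|\leq c\,(|q_0|+R/N)^{3/2}.
\]
If the point also lies in $H$ and $N$ is large, this forces $|q_0|\geq c'$ for a constant $c'>0$. In that region $f_N$ is a smooth two-valued function, and it converges to $f_0$ with all derivatives as $N\to\infty$. Also, $H$ is transverse to these cones. Hence, on compact subsets of $H$, the entire set $A_N(U_n)\cap H$ consists of regular points and converges smoothly to $\Lambda_\infty$.

So near $\overline U$, for large $N$, this set is the $1$-jet of a small function in a standard neighborhood of $\Lambda_\infty$. A contactomorphism close to the identity carries $\Lambda_\infty$ onto it there. The image of $U$ is the required loose chart.
\end{proof}

\section{Displacement by a loose cone}\label{sec:cones}

This section takes place in real symplectic geometry. A point of a Lagrangian set $Z$ is \textbf{loose} if a Darboux chart centered there identifies the germ of $(Z,Z^\circ)$ with that of $(W,W^\circ)$ for some loose cone $W$. We write $(\theta,\tau)$ for the coordinates on $T^*S^1$.

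\begin{tm}\label{tm:disp}
Let $Y,Z$ be Lagrangian sets in a symplectic manifold $M$, with $Y$ compact. Suppose the closure of each connected component of $Z^\circ$ contains a loose point. Let $\mathcal N$ be a neighborhood of $Z\times S^1$ and let $\epsilon>0$. Then there is a Hamiltonian diffeomorphism $\Phi$, supported in $\mathcal N$, with
\[
\|\Phi\|<\epsilon,\qquad\Phi(Y\times S^1)\cap(Z\times S^1)=\emptyset .
\]
\end{tm}

We give the proof at the end of the section. Until then we fix a loose cone $W$, with link $\Lambda\supset\Sigma$, and a loose chart $U\subset S\setminus\Sigma$. After decreasing $\rho$ slightly, we may assume $\Lambda^\circ\not\subset\overline U$.

\begin{lm}\label{lm:half}
Let $\mathcal A,\mathcal B\subset\R^{2m}\times T^*S^1$ be closed. Suppose that, outside a compact set, they are the products of $S^1$ with cones whose links lie in $\{q_1>0\}$ and $\{q_1<0\}$ respectively. Then some Hamiltonian diffeomorphism maps $\mathcal A$ into the complement of $\mathcal B$.
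\end{lm}

\begin{proof}
There is an $R>0$ such that $q_1\geq-R$ on $\mathcal A$ and $q_1\leq R$ on $\mathcal B$. Moreover, $q_1\to+\infty$ at infinity in $\mathcal A$, and $\tau$ is bounded on $\mathcal A$.

Let $\chi$ be a compactly supported function equal to $1$ on $[0,1]$. Consider the Hamiltonian $\pm p_1\,\chi(|(q,p)|/r)$ on $\R^{2m}$. With the appropriate sign, its vector field is $\partial_{q_1}$ on the ball of radius $r$. Everywhere, this field has norm at most a constant $c$ independent of $r$.

Flow for time $3R$. The points of $\mathcal A$ with $|(q,p)|\leq r-3R$ are translated into $\{q_1\geq2R\}$. If $r$ is large, all other points of $\mathcal A$ have $q_1>R+3cR$, so they stay in $\{q_1>R\}$. Finally, multiply the Hamiltonian by a cutoff function of $\tau$ that equals $1$ near $\tau(\mathcal A)$.
\end{proof}

\begin{pr}\label{pr:unlink}
Let $D\subset\R^{2m}$ be a closed set. Suppose that, outside a compact set, $D$ is the cone over a non-empty closed Legendrian submanifold $\Lambda'\subset S\setminus(\Lambda\cup\overline U)$. Then some Hamiltonian diffeomorphism of $\R^{2m}\times T^*S^1$ maps $D\times S^1$ into the complement of $W\times S^1$.
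\end{pr}

\begin{proof}
\emph{Step 1: separating the links, allowing crossings.}
A contact isotopy can move any compact proper subset of $S$ into any non-empty open set, as one sees from the action of $PU(m,1)$. So we can choose contact isotopies $\kappa_t$ and $\phi_t$ with
\begin{equation}\label{eq:sep}
\kappa_1(\Lambda')\subset\{q_1>0\},\qquad\kappa_1\phi_1(\Lambda\cup\overline U)\subset\{q_1<0\}.
\end{equation}
We have $(m-2)+1+(m-1)<2m-1$. Hence, after a small perturbation, $\phi_t(\Sigma)\cap\Lambda'=\emptyset$ for all $t$.

Cutting off the contact Hamiltonian of $\phi_t$ gives a contact isotopy $\chi_t$ that agrees with $\phi_t$ near $\Sigma$ and is the identity near $\Lambda'$. Put $\eta_t=\chi_t^{-1}\phi_t$. Then $\eta_t$ is the identity near $\Sigma$, and \eqref{eq:sep} gives
\begin{equation}\label{eq:eta}
\eta_1(\Lambda\cup U)\cap\Lambda'=\emptyset .
\end{equation}

\emph{Step 2: removing the crossings after stabilization.}
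Give $S\times T^*S^1$ the contact form $\lambda|_S+\tau\,d\theta$, and consider its open subset
\[
\mathcal X=\bigl((S\setminus\Sigma)\times T^*S^1\bigr)\setminus(\Lambda'\times S^1).
\]
The formula $j_t(y,\theta)=(\eta_t(y),\theta,0)$ defines a compactly supported Legendrian isotopy of $\Lambda^\circ\times S^1$ in $(S\setminus\Sigma)\times T^*S^1$. Its ends $j_0$ and $j_1$ lie in $\mathcal X$. So do the open sets $U\times T^*S^1$ and $\eta_1(U)\times T^*S^1$, by \eqref{eq:eta}. Lemma~\ref{lm:product} shows that $j_0$ and $j_1$ are loose in $\mathcal X$.

Choose a compactly supported function $c\geq0$ on $\Lambda^\circ$ that is positive at every point moved by some $\eta_t$. Put
\[
\tilde\jmath_t(y,\theta)=\bigl(\eta_t(y),\ \theta,\ t(1-t)c(y)\bigr).
\]
If $\eta_t(y)\in\Lambda'$, then $0<t<1$ and $c(y)>0$. So $\tilde\jmath_t$ is a smooth isotopy from $j_0$ to $j_1$ inside $\mathcal X$.

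Scaling $c$ to zero deforms $\tilde\jmath_t$ to the Legendrian isotopy $j_t$. This deformation runs through compactly supported isotopies in $(S\setminus\Sigma)\times T^*S^1$ with fixed ends. By homotopy lifting, $\tilde\jmath_t$ underlies a compactly supported formal Legendrian isotopy. Theorem~\ref{tm:murphy} and isotopy extension give a compactly supported contact isotopy $\psi_t$ of $\mathcal X$ with $\psi_1j_0=j_1$. Extending it by the identity to $S\times T^*S^1$, we have
\[
\psi_1(\Lambda\times S^1)=\eta_1(\Lambda)\times S^1,\qquad\psi_1(\Lambda'\times S^1)=\Lambda'\times S^1 .
\]

\emph{Step 3: separating the sets.}
The flow of $V+\tau\partial_\tau$ identifies $(\R^{2m}\setminus\{0\})\times T^*S^1$ with the symplectization of $S\times T^*S^1$. So $\psi_t$ lifts to the flow of a homogeneous Hamiltonian. Cut this Hamiltonian off near $\{0\}\times T^*S^1$. We obtain a symplectomorphism $\Psi$ of $\R^{2m}\times T^*S^1$ that agrees with the lift of $\psi_1$ wherever $|(q,p)|$ is large. In the same way, $\kappa_1\chi_1$ gives a symplectomorphism $\Xi$ of $\R^{2m}$.

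Put $\Psi'=(\Xi\times\id)\Psi$. Outside a compact set, $\Psi'(D\times S^1)$ and $\Psi'(W\times S^1)$ are the products of $S^1$ with the cones over $\kappa_1(\Lambda')$ and $\kappa_1\phi_1(\Lambda)$. By \eqref{eq:sep} and Lemma~\ref{lm:half}, a Hamiltonian diffeomorphism $T$ moves the first set off the second. The conjugate $\Psi'^{-1}T\Psi'$ is again generated by a compactly supported Hamiltonian, and it has the required property.
\end{proof}

Next we construct a Lagrangian that meets $W$ exactly once, and for which the displacement can be confined near $W$.

\begin{pr}\label{pr:local}
Let $B$ be an open ball centered at the origin. There are a compact set $\Gamma\subset W\cap B$, a point $z\in\Gamma\cap W^\circ$, and a properly embedded Lagrangian $D\subset\R^{2m}$ with the following properties.
\begin{enumerate}
\item $D$ meets $W$ only at $z$, and does so transversely.
\item For every neighborhood $N$ of $\Gamma\times S^1$ and every $\epsilon>0$, there is a Hamiltonian diffeomorphism $\Phi$ supported in $N$ with $\|\Phi\|<\epsilon$ and $\Phi(D\times S^1)\cap(W\times S^1)=\emptyset$.
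\end{enumerate}
\end{pr}

\begin{proof}
Around a point of $\Lambda^\circ\setminus\overline U$, choose a contact Darboux chart
\[
O=\{|u|<10,\ |v|^2+w^2<\delta^2\}\subset S\setminus(\overline U\cup\Sigma),\qquad u,v\in\R^{m-1},
\]
with contact form $dw-v\,du$ and $\Lambda\cap O=\{v=w=0\}$. The large range of $u$ is arranged by rescaling $u$ and $v$ inversely.

Let $\mathcal T\cong\R\times O$ be the union of the orbits through $O$, with the coordinate $t$ chosen so that $\lambda=e^t(dw-v\,du)$. In the coordinates $a=(t,u)$ and $b=e^t(w,v)$, we have
\[
\omega=da\wedge db,\qquad V=\partial_{a_1}+b\,\partial_b,\qquad W\cap\mathcal T=\{b=0\}.
\]
Fix $a^*=(t^*,0)$ and put
\[
G(a,b)=\beta(a)\,\chi(b)\,b_1 .
\]
Here $\beta,\chi$ take values in $[0,1]$. The function $\beta$ equals $1$ near $a^*$, is supported within distance $3$ of $a^*$, and satisfies $|d\beta|\leq\frac12$. The function $\chi$ equals $1$ near $0$. If $t^*$ is very negative and $\chi$ has small support, then $\supp G$ is a compact subset of $\mathcal T\cap B$. Choose a concentric closed ball $B'\subset B$ containing $\supp G$ in its interior.

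The Liouville field $V'$ of $\lambda-dG$ equals $V$ outside $\supp G$. On $\mathcal T$ it is
\[
V'=\partial_{a_1}-G_b\,\partial_a+(b+G_a)\,\partial_b,\qquad|G_a|\leq\tfrac12|b| .
\]
So its flow $\rho_s$ is complete and preserves $\mathcal T$ and $W$. On $\mathcal T$ we have $V'(|b|^2)\geq|b|^2$. Hence a trajectory outside $W$ eventually leaves $\supp G$ for good, and then tends to infinity. It follows that
\[
\Gamma=\bigcap_{s\geq0}\rho_{-s}(B')
\]
is a compact subset of $W\cap B$. Since $V'$ points outward along every sphere outside $B'$, the flow $\rho_{-s}$ carries any compact set into any given neighborhood of $\Gamma$ once $s$ is large.

Near $z=(a^*,0)$ we have $V'=b\,\partial_b$, so $z\in\Gamma$. Let $D_0$ be a small disk around $z$ in the fiber $\{a=a^*\}$, and put $D=\bigcup_s\rho_s(D_0)$. The trajectories through $\partial D_0$ all leave $B'$ in bounded time and never return. So $D$ is a properly embedded Lagrangian, and it satisfies (a). It lies in $\mathcal T$ and is invariant under $V'$. Therefore, outside $B'$, it is the cone over a closed Legendrian $\Lambda'\subset O\setminus\Lambda$.

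Proposition~\ref{pr:unlink} now gives a Hamiltonian diffeomorphism $\Phi_0$ that moves $D\times S^1$ off $W\times S^1$. The flow $\hat\rho_s$ of $V'+\tau\partial_\tau$ preserves both sets and multiplies the symplectic form by $e^s$. So $\Phi=\hat\rho_{-s}\Phi_0\hat\rho_s$ is Hamiltonian and also moves the first set off the second. Its Hofer norm is $e^{-s}\|\Phi_0\|$, and for large $s$ it is supported in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:disp}]
Choose finitely many Hamiltonians on $M$, supported near the compact set $Y\cap Z$, whose vector fields span the tangent space at each point of that set. By Sard's theorem, a generic small linear combination of them moves $Y$ so that $Y_s$ misses $Z$, the set $Y$ misses $Z_s$, and $Y^\circ$ is transverse to $Z^\circ$. The intersection is then compact and discrete, hence finite. After multiplication by a cutoff function of $\tau$, this Hamiltonian is supported in $\mathcal N$, and it is as small as we like.

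It now suffices to prove the following inductive step. Let $\mathcal Y\subset M\times T^*S^1$ be a compact set that meets $Z\times S^1$ in $\{y_1,\dots,y_k\}\times S^1$, with $y_j\in Z^\circ$. Suppose that near each of these circles, $\mathcal Y$ is the product of $S^1$ with a Lagrangian disk $D_j$ transverse to $Z^\circ$. Then a Hamiltonian diffeomorphism, supported in $\mathcal N$ and of arbitrarily small norm, removes the first circle from the intersection, creates no new intersections, and changes nothing near the other circles.

Take a loose point in the closure of the component of $Z^\circ$ containing $y_1$. Let $B$ be a Darboux ball around it in which $Z=W$ and which contains no $y_j$. Let $\Gamma,z,D$ be given by Proposition~\ref{pr:local}.

There is a Hamiltonian diffeomorphism $h$ of $M$ that preserves $Z$, is the identity near $y_2,\dots,y_k$, and takes the germ $(D_1,y_1)$ to the germ $(D,z)$. To construct it, first move $y_1$ to $z$ by an isotopy of $Z^\circ$ supported near an arc that avoids the other $y_j$. Extend this isotopy to a Weinstein neighborhood by its cotangent lift, and cut off. In cotangent coordinates $(a,b)$ in which $D$ is the fiber $\{a=0\}$, the image of $D_1$ is then a graph $a=\nabla F(b)$ with $F=O(|b|^2)$. A cutoff of the Hamiltonian $\pm F(b)$ fixes $Z$ pointwise and takes this germ to the fiber.

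Put $\hat h=h\times\id$. The compact set $\hat h(\mathcal Y)$ meets $\Gamma\times S^1$ only along $\{z\}\times S^1$, and near this circle it equals $D\times S^1$. The closed set $D\times S^1$ also meets $\Gamma\times S^1$ only there. So the two sets coincide in a neighborhood $N$ of $\Gamma\times S^1$. Shrink $N$ so that its closure lies in $\hat h(\mathcal N)\cap(B\times T^*S^1)$.

Let $\Phi$ be given by Proposition~\ref{pr:local}(b). Then $\Phi\hat h(\mathcal Y)$ misses $Z\times S^1$ inside $N$, and equals $\hat h(\mathcal Y)$ outside $N$. The conjugate $\hat h^{-1}\Phi\hat h$ is supported in $\mathcal N$ and has the same Hofer norm as $\Phi$. This completes the inductive step.
\end{proof}

\section{Holomorphic disks}\label{sec:disks}

Let $f:L\to M$ be a smooth map. By a \textbf{$\Theta$-bubble} for $f$ we mean a non-constant $\Theta$-holomorphic map $u$ to $M$, of finite energy, of one of two kinds. Either its domain is $\C$, or its domain is the closed upper half-plane and $u|_\R=f\circ\tilde u$ for a smooth map $\tilde u:\R\to L$.

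The next lemma adapts the period argument of \cite{SV}. It does not require $f$ to be an immersion.

\begin{lm}\label{lm:periods}
Let $M$ be a compact hyperk\"ahler manifold. Let $f:L\to M$ be a holomorphic map from a compact complex manifold, with $f^*\Omega=0$. Then, for all but countably many $\Theta\in R_I$, there is no $\Theta$-bubble for $f$.
\end{lm}

\begin{proof}
Put $Z=f(L)$. The form $\Omega$ vanishes on every subanalytic submanifold contained in $Z$, as one sees by stratifying its preimage and applying Sard's theorem. By the triangulation theorem \cite{Lo}, $Z$ is a deformation retract of an open neighborhood $N$, and its homology is computed by subanalytic chains. Stokes' theorem holds for such chains \cite{Pa}.

It follows that $\Omega|_N=d\sigma$ for some complex $1$-form $\sigma$. The integral of $\sigma$ over a subanalytic loop in $Z$ depends only on the homology class of the loop. After subtracting a closed form from $\sigma$, we may assume all these integrals vanish. Integrating $\sigma$ along subanalytic paths then defines a function $F:Z\to\C$ such that $F\circ f$ is smooth and $d(F\circ f)=f^*\sigma$. Since $L\to Z$ is a quotient map, $F$ is continuous.

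Choose a function $\chi$ with compact support in $N$ that equals $1$ on the open $\delta$-neighborhood $N'$ of $Z$. The closed form $\Omega'=\Omega-d(\chi\sigma)$ vanishes on $N'$. Its periods on $H_2(M,N';\mathbb Z)$ form a countable group $\Pi\subset\C$. We claim that $\int u^*\Omega\in\Pi$ for every bubble $u$.

A plane of finite energy extends to a sphere, so the claim is clear in that case. Let $u$ be a half-plane, and let $\gamma_r$ be its restriction to the semicircle of radius $r$. As the energy is finite, there are $r_k\to\infty$ such that the length of $\gamma_{r_k}$ tends to zero. For large $k$, the boundary of the half-annulus between radii $r_k$ and $r_{k+1}$ is mapped within distance $\delta/2$ of $Z$. The area of this half-annulus tends to zero, so the monotonicity inequality shows that it is mapped into $N'$.

Thus $u^*\Omega'$ has compact support and $\int u^*\Omega'\in\Pi$. By Stokes' theorem, for large $k$,
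\[
\int_{|z|\leq r_k}u^*\Omega=\int u^*\Omega'+F(u(r_k))-F(u(-r_k))+\int\gamma_{r_k}^*\sigma .
\]
As $k\to\infty$, the last integral tends to zero. So does the difference of the values of $F$, because $F$ is uniformly continuous on $Z$. This proves the claim.

Now let $\Theta=\cos\theta\,J+\sin\theta\,K$ and $\Theta'=-\sin\theta\,J+\cos\theta\,K$, so that $\Omega=e^{i\theta}(\omega_\Theta+i\omega_{\Theta'})$. Since $\Theta'$ anticommutes with $\Theta$, the form $\omega_{\Theta'}$ vanishes on $\Theta$-complex lines. Hence a $\Theta$-bubble satisfies $\int u^*\Omega\in e^{i\theta}\R_{>0}$. Only countably many of these rays meet $\Pi$.
\end{proof}

The following is Gromov's theorem \cite{Gr}, in the form we need; see \cite{Oh} and \cite[Section 9.2]{MS} for the embedded case. We go through the proof to show that embeddedness is not used.

\begin{pr}\label{pr:gromov}
Let $(M,\omega)$ be a closed symplectic manifold with a tame almost complex structure $\Theta$. Let $f:L\to M$ be a Lagrangian immersion of a non-empty closed manifold. If $f(L)$ is stably displaceable, then there is a $\Theta$-bubble for $f$.
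\end{pr}

\begin{proof}
Suppose there is none. Give $\hat M=M\times T^*S^1$ the product $\hat\Theta$ of $\Theta$ with the standard complex structure of the cylinder. Let $\hat f:L\times S^1\to\hat M$ be the product immersion, and fix $x_0\in L\times S^1$.

Let $\mathbb D$ be the closed disk, and let $\nu$ be a compactly supported inhomogeneous term on $\mathbb D\times\hat M$. Consider the null-homotopic pairs of maps $u:\mathbb D\to\hat M$ and $\tilde u:\partial\mathbb D\to L\times S^1$ with
\[
\bar\partial_{\hat\Theta}u=\nu(\cdot,u),\qquad u|_{\partial\mathbb D}=\hat f\circ\tilde u,\qquad\tilde u(1)=x_0 .
\]
Let $\nu$ range over a compact family. The symplectic area of $u$ is zero, so its energy is bounded. The maximum principle bounds $\tau\circ u$.

If $du$ were unbounded, rescaling would produce a non-constant $\hat\Theta$-holomorphic plane or half-plane of finite energy. The rescaled boundary lifts would converge too, since $\hat f$ is an immersion of a compact manifold. On the limit, $\tau$ is a bounded harmonic function that vanishes on the boundary if there is one. So $\tau$ is constant, and the projection to $M$ is a $\Theta$-bubble. This is excluded.

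Hence $du$ and $d\tilde u$ are uniformly bounded. Near each boundary point, the boundary condition is then given by a single embedded sheet of $\hat f$, and elliptic estimates show that the space of solutions is compact. The problem is Fredholm of index zero. For $\nu=0$ its only solution is the constant one, which is regular. By the Sard--Smale theorem and cobordism, there is a solution for every $\nu$.

Let $H_t$ generate a diffeomorphism that displaces $f(L)\times S^1$. Identify $\mathbb D\setminus\{\pm1\}$ with $\R\times[0,1]$, and choose $\nu$ so that the equation reads
\[
\partial_su+\hat\Theta\bigl(\partial_tu-\beta_R(s)X_{H_t}(u)\bigr)=0 .
\]
Here $\beta_R$ has compact support, equals $1$ on $[-R,R]$, and is monotone on each half-line. The energy identity gives
\[
\int|\partial_su|^2\leq\int_0^1(\max H_t-\min H_t)\,dt .
\]
So for some $s\in[-R,R]$, the path $u(s,\cdot)$ satisfies $\|\partial_tu-X_{H_t}(u)\|_{L^2}^2=O(1/R)$. As $R\to\infty$, a subsequence of these paths converges to a trajectory of $X_{H_t}$ with both ends on $f(L)\times S^1$. This contradicts displacement.
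\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
Take $Z^\circ$ to be the regular locus of $Z$. Its connected components correspond to the irreducible components of $Z$. By Theorem~\ref{tm:loose}, every umbrella point is a loose point. So Theorem~\ref{tm:disp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:hilb}]
Since $Z_\mu$ is irreducible, part (a) follows from Proposition~\ref{pr:hilb} and Theorem~\ref{tm:main}.

For (b), let $C$ and $E$ be distinct smooth fibers of $\pi:X\to\PP^1$. Let $\mu=(2,1,\dots,1)$ be a partition of $n-1$. It has unequal parts because $n\geq4$. Choose disjoint open neighborhoods $X_1\supset C$ and $X_2\supset E$. Taking unions of subschemes gives a symplectic open embedding
\[
X_1^{[n-1]}\times X_2\subset X^{[n]} .
\]
Put $Z=Z_\mu\times E$. This is an irreducible component of the fiber over the divisor $(n-1)\pi(C)+\pi(E)$.

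The torus $E$ is Lagrangian for the real symplectic form of $X$. By Weinstein's theorem, we may take $X_2=A\times A$, where $A=\{|\tau|<\delta\}\subset T^*S^1$ and $E=S^1\times S^1$. Theorem~\ref{tm:main} gives an arbitrarily small Hamiltonian, compactly supported in $X_1^{[n-1]}\times A$, that displaces $Z_\mu\times S^1$.

Multiply it by a compactly supported function of the coordinate $\tau$ on the second copy of $A$, taking values in $[0,1]$ and equal to $1$ near $0$. The product extends by zero to $X^{[n]}$. Its flow agrees with the product flow where that coordinate vanishes, so it displaces $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:rigid}]
The complex structure $\Theta=\cos\theta\,J+\sin\theta\,K$ is $\omega$-tame when $|\theta|<\pi/2$. By Lemma~\ref{lm:periods}, some such $\Theta$ has no bubbles for $f$. Proposition~\ref{pr:gromov} then shows that $f(L)$ is not stably displaceable.
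\end{proof}

\begin{proof}[Proof of Corollary~\ref{cy:dich}]
If $Z$ has an umbrella point, apply Theorem~\ref{tm:main} with $Y=Z$. Otherwise the normalization of $Z$ is smooth and immerses in $M$, and Theorem~\ref{tm:rigid} applies.
\end{proof}

\begin{thebibliography}{HKKP}

\bibitem[Al]{Al} H. Alexander, \emph{Disks with boundaries in totally real and Lagrangian manifolds}, Duke Math. J. \textbf{100} (1999), 131--138.

\bibitem[CZ]{CZ} R. Casals and E. Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. \textbf{26} (2022); arXiv:2007.04943.

\bibitem[EF]{EF} Y. Eliashberg and M. Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. \textbf{7} (2009), 77--127.

\bibitem[EM]{EM} Y. Eliashberg and E. Murphy, \emph{Lagrangian caps}, Geom. Funct. Anal. \textbf{23} (2013), 1483--1514; arXiv:1303.0586.

\bibitem[EP]{EP} M. Entov and L. Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009), 773--826.

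\bibitem[Gi]{Gi} A. B. Givental, \emph{Lagrangian imbeddings of surfaces and the open Whitney umbrella}, Funct. Anal. Appl. \textbf{20} (1986), 197--203.

\bibitem[Gj]{Gj} I. Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and vertex operators}, Math. Res. Lett. \textbf{3} (1996), 275--291.

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[HKKP]{HKKP} F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, \emph{Towards categorical K\"ahler geometry}, arXiv:2609.00978.

\bibitem[HL]{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem[Is]{Is} G. Ishikawa, \emph{Symplectic and Lagrange stabilities of open Whitney umbrellas}, Invent. Math. \textbf{126} (1996), 215--234.

\bibitem[Jo]{Jo} D. Joyce, \emph{Conjectures on Bridgeland stability for Fukaya categories of Calabi--Yau manifolds, special Lagrangians, and Lagrangian mean curvature flow}, EMS Surv. Math. Sci. \textbf{2} (2015), 1--62.

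\bibitem[KV]{KV} M. Kashiwara and K. Vilonen, \emph{Microdifferential systems and the codimension-three conjecture}, Ann. of Math. \textbf{180} (2014), 573--620.

\bibitem[LS]{LS} F. Laudenbach and J.-C. Sikorav, \emph{Hamiltonian disjunction and limits of Lagrangian submanifolds}, Internat. Math. Res. Notices (1994), no.~4, 161--168.

\bibitem[Lo]{Lo} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 449--474.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Mu]{Mu} E. Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

\bibitem[MuS]{MuS} E. Murphy and K. Siegel, \emph{Subflexible symplectic manifolds}, Geom. Topol. \textbf{22} (2018); arXiv:1510.01867.

\bibitem[Na]{Na} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Univ. Lecture Ser. 18, Amer. Math. Soc., 1999.

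\bibitem[Oh]{Oh} Y.-G. Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. \textbf{4} (1997), 895--905.

\bibitem[Pa]{Pa} W. Paw\l ucki, \emph{Quasi-regular boundary and Stokes' formula for a sub-analytic leaf}, Lecture Notes in Math. 1165, Springer, 1985, 235--252.

\bibitem[SV]{SV} J. P. Solomon and M. Verbitsky, \emph{Locality in the Fukaya category of a hyperk\"ahler manifold}, Compos. Math. \textbf{155} (2019), 1924--1958; arXiv:1805.00102.

\end{thebibliography}

\end{document}
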